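\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\phir}{\phi_{R}}
\newcommand{\phil}{\phi_{L}}
\newcommand{\phia}{\phi_{a}}
\newcommand{\phid}{\phi_{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\hat{\mathbf{n}}}
\newcommand{\avg}{\int\!\frac{d\Omega}{4\pi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Renormalisability in Open Quantum Field theory:\\ A classification of scalar theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the full one-loop ultraviolet divergence of a local open theory of $N$ scalars in four dimensions. Besides the known local part it contains a non-local term, which we give in closed form as an integral over light rays. It follows that the trace-preserving open $\phi^3+\phi^4$ theory is renormalisable, at one loop or to all orders, exactly when it is unitary or has no loop corrections. For any $N$, a completely positive theory is one-loop renormalisable if and only if its Lindblad operators are linear in fields that are absent from the interactions. These fields may still mix with the interacting ones through the mass matrix. This leaves a family of interacting open theories, and we prove that all of them are renormalisable through two loops.
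\end{abstract}

\section{Introduction and Motivation}

In a closed system, renormalisability tells us which local interactions can be defined without reference to a cutoff. One would like the same guidance for a field theory coupled to an environment. Such a theory is described by a Schwinger-Keldysh (SK) action for a ket field $\phir$ and a bra field $\phil$, and the environment appears through terms that couple the two \cite{FV}. The question of this paper is which local couplings of this kind are renormalisable.

Baidya, Jana, Loganayagam and Rudra \cite{I} studied the question for one scalar in four dimensions. We write their action as $iS=iS_0-\int U$, where $S_0$ is the free unitary action and
\begin{equation}\label{eq:U1}
\begin{split}
U={}&\Bigl[-\frac{\im m^2}{2}\phir^2+i\Bigl(\frac{\lambda_3}{3!}\phir^3+\frac{\lambda_4}{4!}\phir^4+\frac{\sigma_3}{2!}\phir^2\phil+\frac{\sigma_4}{3!}\phir^3\phil\Bigr)\Bigr]\\
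&+\bigl[\text{c.c. with }R\leftrightarrow L\bigr]+m_\Delta^2\phir\phil+\frac{\lambda_\Delta}{4}\phir^2\phil^2 .
\end{split}
\end{equation}
They computed the tadpole and bubble diagrams, obtained the beta functions, and showed that loops respect trace preservation. They concluded that the theory is one-loop renormalisable.

That conclusion uses the assertion, made in a footnote of \cite{I}, that SK triangle integrals are finite. The sequel \cite{II} found non-local divergences in bubbles with unequal masses and in open Yukawa theory. Its section 2.1 remarks, without a formula, that they also occur in equal-mass diagrams with three or more propagators. The same paper lists the criteria for renormalisability as an open question. So the existence of non-local divergences is not new. To our knowledge, their general form and the conditions under which they cancel have not been found.

We determine both. Take $N$ scalars with arbitrary positive masses and any polynomial $U$. With $\partial_a=\partial_R+\partial_L$, define the $N\times N$ matrices
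\begin{equation}\label{eq:AKE}
A_{ij}=\partial_{ai}\partial_{aj}U,\qquad K_{ij}=\partial_{Ri}\partial_{Lj}U,\qquad E^\sigma_{ij}=\partial_{ai}\partial_{\sigma j}U\quad(\sigma=R,L).
\end{equation}
Let $A(x)$, $K(x)$, $E^\sigma(x)$ be their values on a background, with the masses included in $E^\sigma(x)$ as in \eqref{eq:onbg} below. The divergent part of the one-loop effective action is
\begin{equation}\label{eq:main}
\boxed{\;
\begin{aligned}
i\Gamma_{\rm div}&=-\frac{\ell}{16\pi^2}\Bigl\{\frac i2\int d^4x\,\tr\bigl[A\,(E^R-E^L)\bigr]+\mathcal N\Bigr\},\\
\mathcal N&=\avg\int d^4x\!\!\int\limits_{0<s<s'}\!\!ds\,ds'\,\tr\Bigl[\bigl(K^T(x)E^R(x+sn)+K(x)E^L(x+sn)\bigr)A(x+s'n)\Bigr].
\end{aligned}\;}
\end{equation}
Here $n=(1,\bn)$ is a null vector, $d\Omega$ is the measure on its directions, and $\ell=1/(4-D)$ in $D$ dimensions. The first term contains the beta functions of \cite{I}. The second is non-local, and it leads to three results.
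\begin{enumerate}
\item A trace-preserving theory of the form \eqref{eq:U1} is one-loop renormalisable if and only if it is unitary or
\begin{equation}\label{eq:linear}
\re\lambda_3+\re\sigma_3=\re\lambda_4+2\re\sigma_4=\im\lambda_4+\lambda_\Delta=0 .
\end{equation}
In both cases it is renormalisable to all orders, and in the second all loops vanish. This corrects the conclusion of \cite{I}.
\item A completely positive theory of $N$ scalars is one-loop renormalisable if and only if its Lindblad operators are linear in fields on which the cubic and quartic interactions do not depend. There is no condition on the mass matrix, so the noise can still reach the interacting fields.
\item Every theory allowed by the second result is renormalisable through two loops.
\end{enumerate}
We do not decide whether the last family is renormalisable beyond two loops.

The expansion in a large on-shell loop momentum that we use is borrowed from the theory of hard thermal loops \cite{BP} and its classical version \cite{ANW}. The closest earlier calculation is that of Epelbaum, Gelis and Wu \cite{EGW}. They found a non-local power divergence in the classical statistical approximation to $\phi^4$ theory, which is a special case of \eqref{eq:U1}. That divergence is invisible in dimensional regularisation, whereas $\mathcal N$ multiplies a pole. Divergences of open theories obtained by coarse-graining are studied in \cite{AL,NP}. The objections to relativistic Lindblad equations in \cite{BSP,Diosi,TWang} concern energy conservation and covariance, which are separate from the question asked here.

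\paragraph{Organization of the paper}
Section \ref{sec:setup} defines the theories and their Feynman rules. Section \ref{sec:oneloop} derives \eqref{eq:main} and checks it against known results. Section \ref{sec:class} proves the three results above, using estimates from appendix \ref{app}. Section \ref{sec:phys} describes the simplest renormalisable model and interprets $\mathcal N$. We conclude in section \ref{sec:concl}.

\section{Introduction to the open scalar theory}\label{sec:setup}

We use the mostly positive metric and write $\Phi=(\phir,\phil)\in\mathbb R^{2N}$, $\phia=\frac12(\phir+\phil)$ and $\phid=\phir-\phil$. The action is
\begin{equation}
iS=iS_{\rm free}[\phir]-iS_{\rm free}[\phil]-\int d^4x\,g(x)\,U(\Phi),\qquad
S_{\rm free}=-\frac12\int\bigl[(\partial\phi)^2+\phi\cdot m^2\phi\bigr].
\end{equation}
From now on $m^2$ is a real positive definite matrix. As in \cite{I}, the initial state is the vacuum, the kinetic terms are canonical, and imaginary masses are part of the perturbation $U$.

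The function $g\geq0$ is smooth, has compact support, and equals one in a large ball. Some switching of this kind is needed, because a Lindblad term acting since the infinite past produces infinite occupation numbers. Backgrounds $\Phi(x)$ are smooth and supported where $g=1$. Treating the label $\sigma$ as $+1$ for $R$ and $-1$ for $L$, we set
\begin{equation}\label{eq:onbg}
A(x)=gA(\Phi(x)),\qquad K(x)=gK(\Phi(x)),\qquad E^\sigma(x)=gE^\sigma(\Phi(x))+i\sigma m^2 .
\end{equation}

A theory is \emph{renormalisable} at a given loop order if local counterterms make its 1PI effective action finite through that order. In the negative results, a counterterm may be the integral of any function of $x$, $\Phi(x)$ and finitely many derivatives. The positive results use only the ordinary counterterms of unitary theories.

\subsection{Lindblad condition and complete positivity}

The evolution preserves the trace when $U(\phi,\phi)=0$. This is what \cite{I} calls the Lindblad condition. It implies that $A$ vanishes at $\phid=0$, and in particular that $A(0)=0$.

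Complete positivity is stronger \cite{GKS,Lindblad}. We call the theory \emph{completely positive} if
\begin{equation}\label{eq:CP}
U=i\bigl[V(\phir)-V(\phil)\bigr]-\sum_\alpha\Bigl[L_\alpha(\phir)\bar L_\alpha(\phil)-\tfrac12|L_\alpha(\phir)|^2-\tfrac12|L_\alpha(\phil)|^2\Bigr].
\end{equation}
Here $V$ is a real polynomial with cubic and quartic terms, and the Lindblad operators $L_\alpha$ are complex polynomials. A constant in $L_\alpha$ only changes the Hamiltonian, so we omit it. If the highest degree among the $L_\alpha$ is $r$, then
\begin{equation}\label{eq:ReU}
\re U=\tfrac12\sum_\alpha|L_\alpha(\phir)-L_\alpha(\phil)|^2
\end{equation}
has degree $2r$. Power counting therefore requires $r\leq 2$, that is,
\begin{equation}\label{eq:L}
L_\alpha=c_\alpha\cdot\phi+\tfrac12\,\phi\cdot Q_\alpha\phi ,
\end{equation}
with complex vectors $c_\alpha$ and complex symmetric matrices $Q_\alpha$.

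\subsection{Feynman rules}

We Fourier transform in space only. With $\omega=\sqrt{\bk^2+m^2}$, the four SK propagators are
\begin{equation}\label{eq:G}
G_{\sigma'\sigma}(t',t;\bk)=\frac{e^{-i\sigma\omega(t'-t)}}{2\omega},\qquad t'\geq t .
\end{equation}
They depend only on the label at the earlier end. The label at the later end of each line can thus be summed over, which turns the derivative acting on $U$ there into $\partial_a$.

We will use one standard fact. A unitary theory, namely \eqref{eq:CP} with all $L_\alpha=0$, is made finite to all orders by the usual counterterms on each branch. Indeed its generating functional is the vacuum expectation value of $\mathcal S^\dagger\mathcal S$, with different sources in the two factors, and each renormalised factor exists order by order on a common invariant domain \cite{EG}.

\section{One loop divergences}\label{sec:oneloop}

\noindent{\bf Statement 1:} \emph{For any polynomial $U$, the pole of the one-loop effective action at $D=4$ is given by \eqref{eq:main}. With a cutoff $\Lambda$ on the spatial loop momentum, the same formula gives the logarithmic divergence, with $\ell=\ln\Lambda$.}

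\medskip
The proof occupies the next three subsections. We work in a basis where $m^2$ is diagonal.

\subsection{Expansion in the loop momentum}

Let $M(x)$ be the $2N\times2N$ Hessian of $gU$ on the background. Then
\begin{equation}
i\Gamma_{\text{1-loop}}=\sum_{v\geq1}W_v,\qquad W_v=\frac{(-1)^v}{2v}\Tr\,(MG)^v .
\end{equation}
The transform $M(t,\bp)$ is smooth, has compact support in $t$, and decays rapidly in $\bp$. We call the momenta injected by $M$ soft, and write the loop momentum as $\bk=\kappa\bn$.

By \eqref{eq:G}, the integrand of $W_v$ is $O(\kappa^{-v})$. Hence $W_v$ converges absolutely for $v\geq4$. For $v\leq3$ we expand the integrand using
\begin{align}
\omega_i(\bk+\bq)&=\kappa+\bn\cdot\bq+\frac{\bq^2-(\bn\cdot\bq)^2+m_i^2}{2\kappa}+O(\kappa^{-2}),\label{eq:omega}\\
\int_0^\infty d\tau\,e^{-iw\tau}F(\tau)&=\frac{F(0)}{iw}+O(w^{-2}),\label{eq:parts}
\end{align}
where $F$ is smooth with compact support. All times are bounded, so for soft momenta below $\sqrt\kappa$ the remainders grow at most polynomially in those momenta. Larger soft momenta contribute less than any power of $1/\kappa$. The expansion therefore holds after the time and soft integrals are done.

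Only the term of order $\kappa^{-3}$ produces a pole at $D=4$ or a logarithm of $\Lambda$:
\begin{equation}\label{eq:pole}
\int\frac{d^{D-1}k}{(2\pi)^{D-1}}\frac{f(\bn)}{\kappa^3}\;\longrightarrow\;\frac{\ell}{2\pi^2}\avg\,f(\bn).
\end{equation}

\subsection{Tadpole and bubble diagrams}

In the tadpole all four propagators equal $1/(2\omega)=1/(2\kappa)-m^2/(4\kappa^3)+\dots$, so
\begin{equation}\label{eq:W1}
W_1\;\longrightarrow\;\frac{\ell}{16\pi^2}\int d^4x\,\tr[A\,m^2].
\end{equation}

In the bubble the two time orderings contribute equally, and the later vertex becomes $A$:
\begin{equation}
W_2=\frac12\int_{\bk,\bp}\int dt\int_0^\infty\! d\tau\sum_{i,j,\sigma,\sigma'}A_{ij}(t+\tau,-\bp)\,M_{\sigma i,\sigma'j}(t,\bp)\,\frac{e^{-i(\sigma\omega_i+\sigma'\omega_j)\tau}}{4\omega_i\omega_j}.
\end{equation}
Here $\omega_i=\omega_i(\bk+\bp/2)$ and $\omega_j=\omega_j(\bk-\bp/2)$, so that $\omega_i\omega_j=\kappa^2+O(1)$.

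For $\sigma=\sigma'$ the frequency is $2\sigma\kappa+O(1)$. Equations \eqref{eq:parts} and \eqref{eq:pole} give
\begin{equation}\label{eq:W2loc}
-\frac{i\ell}{32\pi^2}\int d^4x\,\tr\bigl[A\,(M_{RR}-M_{LL})\bigr].
\end{equation}
From the definitions,
\begin{equation}\label{eq:EMK}
E^R=\partial_R\partial_RU+K^T,\qquad E^L=\partial_L\partial_LU+K .
\end{equation}
Since $A$ is symmetric, $\tr[A(K^T-K)]=0$. Thus \eqref{eq:W1} and \eqref{eq:W2loc} add up to the local term of \eqref{eq:main}.

The two terms with $\sigma=-\sigma'$ are equal. In them the large frequencies cancel, and \eqref{eq:omega} gives
\begin{equation}\label{eq:res}
\frac{e^{-i(\omega_i-\omega_j)\tau}}{4\omega_i\omega_j}=\frac{e^{-i\tau\bn\cdot\bp}}{4\kappa^2}\Bigl[1-\frac{i\tau(m_i^2-m_j^2)}{2\kappa}+O(\kappa^{-2})\Bigr].
\end{equation}
The $\bp$ integral now places the later vertex at $x+\tau n$. The contribution to the pole is
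\begin{equation}\label{eq:W2nl}
-\frac{i\ell}{16\pi^2}\avg\int d^4x\int_0^\infty d\tau\,\tau\sum_{i,j}(m_i^2-m_j^2)\,K_{ij}(x)A_{ij}(x+\tau n).
\end{equation}
This equals the contribution to $-\ell\mathcal N/16\pi^2$ of the term $i\sigma m^2$ in $E^\sigma(x)$. The factor $\tau$ is the integral over $0<s<\tau$.

\subsection{Triangle diagrams}

The six time orderings contribute equally, so $W_3$ is minus the integral over $t_1<t_2<t_3$. The three propagators already supply $\kappa^{-3}$, and we need only the leading term.

Let $\sigma_{12},\sigma_{23},\sigma_{13}$ be the labels at the earlier ends of the three lines. The intervals $t_2-t_1$ and $t_3-t_2$ carry the frequencies
\begin{equation}
\sigma_{12}\omega_{12}+\sigma_{13}\omega_{13}\qquad\text{and}\qquad\sigma_{23}\omega_{23}+\sigma_{13}\omega_{13}.
\end{equation}
If either is of order $\kappa$, then \eqref{eq:parts} gives a further $1/\kappa$ and the integral converges. A divergence therefore requires $\sigma_{12}=\sigma_{23}=-\sigma_{13}$.

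The earliest vertex is then $K$, the middle one is $gE^{\sigma_{23}}$, and the latest one is $A$. At the middle vertex the incoming line attaches to $\partial_a$ and the outgoing line to $\partial_{\sigma_{23}}$. The two choices $\sigma_{23}=R,L$ give
\begin{equation}\label{eq:flavour}
K_{ij}E^R_{ik}A_{kj}+K_{ij}E^L_{jk}A_{ki}=\tr\bigl[(K^TE^R+KE^L)A\bigr].
\end{equation}

Let the lines $12$, $23$, $13$ carry momenta $\bk+\bq$, $\bk+\bq'$, $-\bk$ forward in time. For $\sigma_{23}=R$, the product of the propagators and their Fourier factors is
\begin{equation}
\frac{1}{8\kappa^3}\,e^{i\bq\cdot[\bx_2-\bx_1-\bn(t_2-t_1)]}\;e^{i\bq'\cdot[\bx_3-\bx_2-\bn(t_3-t_2)]}+O(\kappa^{-4}).
\end{equation}
For $\sigma_{23}=L$ the sign of $\bn$ is reversed, which does not affect the angular average. The integrals over $\bq$ and $\bq'$ put the three vertices on one light ray. By \eqref{eq:pole} and \eqref{eq:flavour}, the pole of $W_3$ is the contribution to $-\ell\mathcal N/16\pi^2$ of the term $gE^\sigma$ in $E^\sigma(x)$. Adding \eqref{eq:W1}, \eqref{eq:W2loc} and \eqref{eq:W2nl} gives \eqref{eq:main}. (QED)

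\subsection{Checking against known results}

The local term of \eqref{eq:main} corresponds to the flow
\begin{equation}
\frac{dU}{d\ln\mu}=-\frac{i}{32\pi^2}\tr\bigl[A\,(E^R-E^L+2im^2)\bigr].
\end{equation}
For \eqref{eq:U1}, the coefficients of $\phir^2$ in $A$ and in $E^R-E^L$ are $\frac i2(\lambda_4+2\sigma_4-i\lambda_\Delta)$ and $\frac i2(\lambda_4+i\lambda_\Delta)$. Hence
\begin{equation}
16\pi^2\beta_{\lambda_4}=3(\lambda_4+2\sigma_4-i\lambda_\Delta)(\lambda_4+i\lambda_\Delta),
\end{equation}
as found in \cite{I}.

For timelike $p$ we have $\avg\,(p\cdot n)^{-2}=-1/p^2$. The kernel of \eqref{eq:W2nl} in momentum space is therefore $-i\ell(m_i^2-m_j^2)/(16\pi^2p^2)$. This agrees, including the coefficient, with the non-local pole of the integral $B_{RP}$ in \cite{I}.

With a cutoff, the first term of \eqref{eq:res} also gives the power divergence
\begin{equation}\label{eq:lin}
\frac{\Lambda}{8\pi^2}\avg\int d^4x\int_0^\infty ds\,\tr\bigl[K(x)A(x+sn)\bigr].
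\end{equation}
The classical statistical approximation has $U\propto\phia^3\phid$ and $K=A/4$. There \eqref{eq:lin} is a non-local divergence of the $\phia^2\phid^2$ vertex, the vertex singled out in \cite{EGW}.

Finally, the triangle pole can be seen directly in momentum space. Take one cut propagator and two Feynman propagators of equal mass, with $p_1$ and $p_2$ future timelike. The integral is
\begin{equation}
-\int\frac{d^{D-1}k}{(2\pi)^{D-1}2\omega}\,\frac{1}{(2k\cdot p_1+p_1^2)(2k\cdot p_2+p_2^2)}\;\longrightarrow\;-\frac{\ell}{16\pi^2}J(p_1,p_2),
\end{equation}
where
\begin{equation}\label{eq:J}
J(p_1,p_2)=\avg\,\frac{1}{(p_1\cdot n+i0)(p_2\cdot n+i0)}=\int_0^1\frac{dy}{-[yp_1+(1-y)p_2]^2}=\frac{\theta}{\sqrt{p_1^2p_2^2}\,\sinh\theta}
\end{equation}
and $\theta$ is the relative rapidity of $p_1$ and $p_2$. A loop with a single cut line never occurs in a unitary theory, and the finiteness of the Euclidean triangle says nothing about it.

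\section{Conditions for renormalisability}\label{sec:class}

By Statement 1, a theory is one-loop renormalisable exactly when $\mathcal N$ is a local functional. We first turn this into an algebraic condition and then solve that condition.

\subsection{A test of locality}

For a matrix-valued polynomial $F$, write $\delta F(\Phi)=F(\Phi)-F(0)$.

\medskip
\noindent{\bf Statement 2:} \emph{In a trace-preserving, one-loop renormalisable theory,
\begin{equation}\label{eq:testa}
\tr\Bigl[\bigl(\delta K^T(\Phi_1)\,\delta E^R(\Phi_2)+\delta K(\Phi_1)\,\delta E^L(\Phi_2)\bigr)A(\Phi_3)\Bigr]=0
\end{equation}
for all $\Phi_1,\Phi_2,\Phi_3\in\mathbb R^{2N}$. If $K$ is constant, then also}
\begin{equation}\label{eq:testb}
\tr\Bigl[\bigl(K^T\delta E^R(\Phi_2)+K\,\delta E^L(\Phi_2)\bigr)A(\Phi_3)\Bigr]=0 .
\end{equation}

\noindent{\bf Proof:} Pick three successive points on a light ray in the region $g=1$. Let $b_1,b_2,b_3\geq0$ be bump functions that are positive at these points and supported in disjoint time intervals. On the background $\Phi(x)=\sum_jz_jb_j(x)\Phi_j$, the functional $\mathcal N$ is a polynomial in the $z_j$. A local functional would be a sum of functions of one $z_j$ each. So every mixed monomial must have coefficient zero.

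Consider $z_1^{r_1}z_2^{r_2}z_3^{r_3}$ with all $r_j\geq1$. The three integration points must lie in different supports, and time ordering fixes which lies in which. The coefficient is the part of \eqref{eq:testa} of degrees $(r_1,r_2,r_3)$, multiplied by
\begin{equation}\label{eq:weight}
\avg\int d^4x\int_{0<s<s'}ds\,ds'\;b_1^{r_1}(x)\,b_2^{r_2}(x+sn)\,b_3^{r_3}(x+s'n).
\end{equation}
This number is positive, because its integrand is continuous, non-negative and positive somewhere. That proves \eqref{eq:testa}.

If $K$ is constant, set $z_1=0$ and consider $z_2^{r_2}z_3^{r_3}$. Now $z_2$ can only come from $E^\sigma$, and $z_3$ only from $A$. The same argument, with $b_1^{r_1}$ replaced by $g$ in \eqref{eq:weight}, proves \eqref{eq:testb}. (QED)

\subsection{The open $\phi^3+\phi^4$ theory}

For one field $E^R+E^L=A$, and the mass drops out of $\mathcal N$:
\begin{equation}\label{eq:N1}
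\begin{split}
\mathcal N&=\frac12\avg\int d^4x\,K(x)\Bigl(\int_0^\infty ds\,A(x+sn)\Bigr)^2\\
&=-\frac12\int_{p_1,p_2}K(-p_1-p_2)\,A(p_1)A(p_2)\,J(p_1,p_2).
\end{split}
\end{equation}
For general momenta $J$ is defined by the angular average in \eqref{eq:J}. When \eqref{eq:U1} preserves the trace,
\begin{align}
A&=i(\re\lambda_3+\re\sigma_3)\phid+i(\re\lambda_4+2\re\sigma_4)\phia\phid-\tfrac14(\im\lambda_4+\lambda_\Delta)\phid^2,\\
K&=m_\Delta^2+i(\sigma_3\phir-\sigma_3^\star\phil)+\tfrac i2(\sigma_4\phir^2-\sigma_4^\star\phil^2)+\lambda_\Delta\phir\phil .
\end{align}
For example, the $\phia\phid\phid$ vertex of $i\Gamma$ has the non-local pole
\begin{equation}
\frac{\ell}{8\pi^2}\,(\re\lambda_3+\re\sigma_3)^2\,\im\sigma_3\;J(p_1,p_2)
\end{equation}
at third order in the cubic couplings. The quartic couplings give similar poles in the six-point functions.

\medskip
\noindent{\bf Statement 3:} \emph{For a trace-preserving theory \eqref{eq:U1} the following are equivalent: (i) it is one-loop renormalisable; (ii) $K\equiv0$ or $A\equiv0$; (iii) it is renormalisable to all orders. The case $K\equiv0$ is the unitary theory. The case $A\equiv0$ is \eqref{eq:linear}, and there every 1PI loop diagram vanishes.}

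\medskip
\noindent{\bf Proof:} Assume (i) and $A\not\equiv0$. Equation \eqref{eq:testa} reads $\delta K(\Phi_1)A(\Phi_2)A(\Phi_3)=0$, so $K$ is constant. Then \eqref{eq:testb} gives $K=0$. This proves (ii).

If $K\equiv0$, all cross couplings vanish. Trace preservation then makes the remaining couplings real. The theory is unitary, so (iii) holds.

If $A\equiv0$, each vertex has at most one $\phia$ leg. Since $\langle\phid\phid\rangle=0$, each internal line uses at least one such leg. A diagram therefore has no more internal lines than vertices. A 1PI diagram with loops must then be a single loop, with one $\phia$ leg and one $\phid$ leg in the loop at each vertex. This is a closed loop of retarded propagators, which vanishes (see section 4.3 of \cite{I}). So (iii) holds again.

Clearly (iii) implies (i). (QED)

\medskip
The surface \eqref{eq:linear} coincides with the set of one-loop fixed points found in \cite{I}, so these are fixed points to all orders. Statement 3 also covers $\phi^4$ theory driven by a white-noise force, as in \cite{PWang}. Averaging over the noise gives a constant $K\neq0$, so the averaged Green functions are not renormalisable.

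\subsection{Completely positive theories}

\noindent{\bf Statement 4:} \emph{For a completely positive theory \eqref{eq:CP}, \eqref{eq:L} of $N$ scalars the following are equivalent:
\begin{enumerate}
\item[(i)] it is one-loop renormalisable;
\item[(ii)] $Q_\alpha=0$ and $c_\alpha\cdot\nabla V\equiv0$ for every $\alpha$;
\item[(iii)] it is made finite through two loops by the counterterms of the unitary theory with the same $V$ and $m^2$.
\end{enumerate}}

It is clear that (iii) implies (i). We show here that (i) implies (ii), and in the next subsection that (ii) implies (iii).

\medskip
\noindent{\bf Statement 4a:} \emph{One-loop renormalisability forces $Q_\alpha=0$.}

\medskip
\noindent{\bf Proof:} The only term of $U$ that couples the two branches is $-\sum_\alpha L_\alpha(\phir)\bar L_\alpha(\phil)$. It is at most quadratic in each argument. Hence $\partial_R\partial_RU$ and $\partial_L\partial_LU$ contain no terms bilinear in $\phir$ and $\phil$. The bilinear part of $K$ is
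\begin{equation}
K_2(\Phi)=-\sum_\alpha(Q_\alpha\phir)(\bar Q_\alpha\phil)^T .
\end{equation}
By \eqref{eq:EMK}, the bilinear parts of $E^R$ and $E^L$ are $K_2^T$ and $K_2$.

Equation \eqref{eq:testa} is a polynomial identity, so its part that is bilinear in this sense in both $\Phi_1$ and $\Phi_2$ vanishes separately. Evaluate that part at $\Phi_1=\Phi_2=(u,u)$ with $u\in\mathbb R^N$. Since $A$ is symmetric, the two terms are equal, and
\begin{equation}\label{eq:gam}
\tr\bigl[Y^2A(\Phi_3)\bigr]=0,\qquad Y\equiv\sum_\alpha(Q_\alpha u)(Q_\alpha u)^\dagger\geq0 .
\end{equation}

Because $L_\alpha$ is quadratic, \eqref{eq:ReU} equals $\frac12\sum_\alpha|\phid\cdot(c_\alpha+Q_\alpha\phia)|^2$. At $\Phi_3=(u,0)$ this gives $\re A=\frac12(Y+\bar Y)$, where the real part is taken entry by entry. The trace of a Hermitian matrix against a real symmetric one is real. The real part of \eqref{eq:gam} is therefore
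\begin{equation}
\tr Y^3+\tr[Y^2\bar Y]=0 .
\end{equation}
Both terms are non-negative, since $Y$ and $\bar Y$ are positive semi-definite. So $Y=0$, which means $Q_\alpha u=0$ for all $u$. (QED)

\medskip
\noindent{\bf Statement 4b:} \emph{One-loop renormalisability then forces $c_\alpha\cdot\nabla V\equiv0$.}

\medskip
\noindent{\bf Proof:} Now $K=-\sum_\alpha c_\alpha c_\alpha^\dagger$ is constant. At $\Phi=(u,0)$ we have $\delta E^R=A=iV''(u)$ and $\delta E^L=0$. With $\Phi_2=\Phi_3=(u,0)$, equation \eqref{eq:testb} becomes
\begin{equation}
\sum_\alpha|V''(u)\,c_\alpha|^2=0 .
\end{equation}
Thus $c_\alpha\cdot\nabla V$ is constant. It vanishes at the origin, so it vanishes everywhere. (QED)

\subsection{No new divergences through two loops}\label{sec:two}

\noindent{\bf Statement 4c:} \emph{Condition (ii) of Statement 4 implies (iii).}

\medskip
\noindent{\bf Proof:} Let $\Pi$ be the orthogonal projector onto the span of all $\re c_\alpha$ and $\im c_\alpha$, and let $P=1-\Pi$. By (ii), $V$ depends only on $P\phi$, and so do its counterterms. The Lindblad term is a two-leg vertex that depends only on $\Pi\phi$. We absorb its insertions into the lines, and call a line \emph{dressed} if it has at least one insertion. A loop made only of such insertions is field independent and is dropped.

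Diagrams without dressed lines belong to the unitary theory and are made finite by its counterterms. We must treat those with a dressed line.

We hold the soft momenta fixed and write $\langle\bk\rangle=\sqrt{1+\bk^2}$ in some unit of mass. The constants $C$ below depend on the diagram and on the support of $g$. They grow at most polynomially in the soft momenta, because $\langle\bk+\bq\rangle^{-1}\leq\sqrt2\langle\bq\rangle\langle\bk\rangle^{-1}$. The final soft integrals therefore converge.

\smallskip
\emph{Step 1: bounds on the lines.} By \eqref{eq:G}, an undressed line obeys $|G|\leq C\langle\bk\rangle^{-1}$ and $|\partial_tG|\leq C$. It has the form $f(m^2)$, where
\begin{equation}
f(y)=\frac{e^{\mp i\tau\sqrt{\bk^2+y}}}{2\sqrt{\bk^2+y}} .
\end{equation}
Since $P\Pi=0$, we have $Pf(m^2)\Pi=P[f(m^2)-f(y_0)]\Pi$ for any number $y_0>0$. For bounded $\tau$, $\partial_yf=O(\langle\bk\rangle^{-2})$ and $\partial_y\partial_\tau f=O(\langle\bk\rangle^{-1})$. The mean value theorem gives
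\begin{equation}
|PG\Pi|\leq C\langle\bk\rangle^{-2},\qquad|\partial_tPG\Pi|\leq C\langle\bk\rangle^{-1}.
\end{equation}
A dressed line $X$ begins with $PG\Pi$, ends with $\Pi GP$, and has bounded factors in between. Hence
\begin{equation}\label{eq:X}
|X|\leq C\langle\bk\rangle^{-4},\qquad|\partial_tX|\leq C\langle\bk\rangle^{-3},
\end{equation}
where $t$ is the time at either end.

\smallskip
\emph{Step 2: diagrams with no undressed loop.} Take a 1PI diagram with at most two loops and delete its dressed lines. Deleting a line of a 1PI diagram lowers the loop number, so at most one loop remains.

Suppose none remains. Choose a spanning tree that contains all undressed lines, and use the momenta of the other lines as loop momenta. These lines are all dressed. Bounding the tree lines by constants leaves a factor $\int d^3k\,\langle\bk\rangle^{-4}<\infty$ for each loop. The diagram converges absolutely.

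\smallskip
\emph{Step 3: diagrams with one undressed loop.} Suppose a loop $\gamma$ remains. Choose a spanning tree that contains all undressed lines except one line of $\gamma$. One loop momentum $\bl$ then runs only around $\gamma$. The other, $\bk$, is the momentum of a dressed line.

Fix the branch labels. Let $H$ be the product of all factors other than the lines of $\gamma$, integrated over the times of the vertices outside $\gamma$. It is a compactly supported function of the times $t_j$ on $\gamma$, and it does not depend on $\bl$. By step 1,
\begin{equation}\label{eq:H}
|H|\leq C\langle\bk\rangle^{-4},\qquad|\partial_{t_j}H|\leq C\langle\bk\rangle^{-3}.
\end{equation}
The subdiagram $\gamma$ belongs to the unitary theory. Add the diagram in which $\gamma$ is replaced by its counterterm, if it has one. By the usual combinatorics of subtractions, this accounts for all one-loop counterterm diagrams with a dressed line.

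Appendix \ref{app} shows that the integral of the subtracted loop against $H$ is at most
\begin{equation}\label{eq:goal}
C\langle\bk\rangle^{-7/2}\ln\bigl(2\langle\bk\rangle\bigr).
\end{equation}
This is integrable over $\bk\in\mathbb R^3$, so no further counterterm is needed. (QED)

\section{Running of the couplings and physical meaning}\label{sec:phys}

\subsection{The simplest renormalisable model}

By Statement 4, a completely positive renormalisable theory that is both open and interacting needs at least two fields. An example is
\begin{equation}\label{eq:model}
\mathcal L=-\tfrac12(\partial\phi)^2-\tfrac12(\partial\chi)^2-\tfrac12m_\phi^2\phi^2-\tfrac12m_\chi^2\chi^2-\nu\phi\chi-\frac{\lambda}{4!}\phi^4,\qquad L=\sqrt\eta\,\chi ,
\end{equation}
with $0<\nu^2<m_\phi^2m_\chi^2$. The noise does act on the interacting field. Already at $\lambda=0$ it shifts the symmetrised correlator by
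\begin{equation}
\delta\langle\phia(x)\phia(y)\rangle=\eta\int d^4z\,g(z)\,\Delta^{\rm ret}_{\phi\chi}(x-z)\,\Delta^{\rm ret}_{\phi\chi}(y-z)\neq0 ,
\end{equation}
where $\Delta^{\rm ret}_{\phi\chi}$ is the off-diagonal entry of $\Theta(t)\sin(\omega t)/\omega$.

Statement 4c fixes the running through two loops. The couplings $\lambda$ and $m_\phi^2$ run as in ordinary $\phi^4$ theory. No counterterm contains $\chi$, so
\begin{equation}
\frac{d\eta}{d\ln\mu}=\frac{dm_\chi^2}{d\ln\mu}=0,\qquad\frac{d\nu}{d\ln\mu}=\frac{\lambda^2}{12(4\pi)^4}\,\nu .
\end{equation}
The last coefficient is the standard anomalous dimension of $\phi$.

\subsection{Interpretation of the non-local term}

The following picture is not used in the proofs, but it explains them. Take one field with $K<0$. The Lindblad term creates quanta in every mode at the rate $-K/2\omega$. A fast quantum created at $x$ travels along a light ray, and the background multiplies its weight by $\exp[-\int ds\,A/2\omega]$. If the quanta are created independently, they contribute
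\begin{equation}
i\Gamma\simeq\int d^4x\int\frac{d^3k}{(2\pi)^3}\,\frac{-K(x)}{2\omega}\Bigl[\exp\Bigl(-\frac1{2\omega}\int_0^\infty ds\,A(x+sn)\Bigr)-1\Bigr].
\end{equation}
The first order in $A$ reproduces \eqref{eq:lin}. The second order reproduces $-\ell\mathcal N/16\pi^2$, with $\mathcal N$ as in \eqref{eq:N1}.

The divergence is thus the shot noise of real quanta of arbitrarily high energy. They travel finite distances, which is why no local counterterm can remove their effect. In the model \eqref{eq:model} the quanta are created as $\chi$ and must oscillate into $\phi$ before they interact. The probability for this is about $(\nu s/2\omega)^2$, which makes both integrals converge.

\section{Conclusion and Future directions}\label{sec:concl}

We have computed the complete one-loop divergence of local open scalar theories and used it to find the renormalisable ones. For one scalar the classification holds to all orders, and it leaves no open theory with loop corrections. For several scalars and completely positive evolution, nonlinear Lindblad operators are excluded. Linear ones are allowed exactly when they reach the interactions only through mass mixing, and these theories remain renormalisable at two loops.

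Three questions remain. The first is whether that family is renormalisable to all orders. The argument of section \ref{sec:two} would need bounds like those of the appendix for unitary subdiagrams with many loops, and we have not proved them. The second concerns composite operators. Our results are about Green functions of the elementary fields, and white noise injects energy at a divergent rate even in a free theory \cite{PWang2}. The third is the extension to other spins. Unitary Yukawa couplings add only local divergences to the one-loop scalar vertices, so condition (ii) of Statement 4 remains necessary in their presence. A full classification would also need the diagrams with external fermions and gauge fields.

\appendix
\section{Estimates for the one loop subdiagrams}\label{app}

We prove the bound \eqref{eq:goal}. Write $\rho=\langle\bk\rangle$, and let $\gamma$ have $v$ vertices. Its lines carry momenta $\bl+\bq_j$ with $|\bq_j|\leq C\rho$. We expand each line in mass eigenstates. Every vertex of $\gamma$ is purely $R$ or purely $L$.

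\paragraph{Four or more vertices.} H\"older's inequality gives
\begin{equation}
\int d^3l\prod_{j=1}^v\langle\bl+\bq_j\rangle^{-1}\leq\int d^3l\,\langle\bl\rangle^{-v}<\infty
\end{equation}
uniformly in the $\bq_j$. With \eqref{eq:H}, the integral is at most $C\rho^{-4}$.

\paragraph{Triangle.} Consider the ordering $t_1<t_2<t_3$. Both lines leave the earliest vertex with the same label, so their dependence on $t_1$ is $e^{\pm i(\omega_{12}+\omega_{13})t_1}$. The $t_1$ integral against $H$ is at most $C\rho^{-4}$. After one integration by parts it is also at most $C\rho^{-3}/\omega_{12}$. It is therefore bounded by the geometric mean $C\rho^{-7/2}\omega_{12}^{-1/2}$. What remains is
\begin{equation}
\int\frac{d^3l}{\omega_{12}^{3/2}\,\omega_{23}\,\omega_{13}}\leq C\int d^3l\,\langle\bl\rangle^{-7/2}<\infty ,
\end{equation}
by H\"older's inequality with exponents $\frac73,\frac72,\frac72$. The integral is at most $C\rho^{-7/2}$.

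\paragraph{Bubble.} Let $B(p^0,\bp)$ be the subtracted bubble in momentum space. If the two vertices lie on different branches, $B$ is the two-body phase space, which is bounded. If they lie on the same branch, $B$ is a constant times
\begin{equation}
\int_0^1dy\,\ln\frac{ym_1^2+(1-y)m_2^2+y(1-y)p^2\mp i0}{\mu^2}.
\end{equation}
The argument of the logarithm factorises as $(m_2^2/\mu^2)(1-yz_1)(1-yz_2)$ with $|z_j|\leq C(1+|p^2|)$. Also $\int_0^1dy\,\bigl|\ln|1-yz|\bigr|\leq C\ln(2+|z|)$. Since $|\bp|\leq C\rho$, we obtain $|B|\leq C\ln(2\rho+|p^0|)$ in all cases.

Set $h(\tau)=\int dt\,H(t+\tau,t)$. By \eqref{eq:H} and Plancherel's theorem, $\int dp^0\,(\rho^2+(p^0)^2)|\hat h|^2\leq C\rho^{-6}$. The Cauchy-Schwarz inequality then gives
\begin{equation}
\int dp^0\,|B\,\hat h|\leq C\rho^{-3}\Bigl(\int dp^0\,\frac{\ln^2(2\rho+|p^0|)}{\rho^2+(p^0)^2}\Bigr)^{1/2}\leq C\rho^{-7/2}\ln2\rho .
\end{equation}

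\paragraph{Tadpole.} The subtracted tadpole is a finite constant, so the integral is at most $C\rho^{-4}$.

\medskip
This establishes \eqref{eq:goal} for every $v$.

\begin{thebibliography}{99}
\bibitem{FV} R.~P.~Feynman and F.~L.~Vernon, \emph{The theory of a general quantum system interacting with a linear dissipative system}, Annals Phys.\ {\bf 24} (1963) 118.
\bibitem{I} A.~Baidya, C.~Jana, R.~Loganayagam and A.~Rudra, \emph{Renormalization in open quantum field theory I: Scalar field theory}, JHEP {\bf 11} (2017) 204, arXiv:1704.08335.
\bibitem{II} Avinash, C.~Jana and A.~Rudra, \emph{Renormalisation in open quantum field theory II: Yukawa theory and PV reduction}, arXiv:1906.10180.
\bibitem{BP} E.~Braaten and R.~D.~Pisarski, \emph{Soft amplitudes in hot gauge theories: a general analysis}, Nucl.\ Phys.\ B {\bf 337} (1990) 569.
\bibitem{ANW} G.~Aarts, B.-J.~Nauta and C.~G.~van Weert, \emph{Divergences in real-time classical field theories at non-zero temperature}, arXiv:hep-ph/9911463.
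\bibitem{EGW} T.~Epelbaum, F.~Gelis and B.~Wu, \emph{Non-renormalizability of the classical statistical approximation}, arXiv:1402.0115.
\bibitem{AL} C.~Ag\'on and A.~Lawrence, \emph{Divergences in open quantum systems}, arXiv:1709.10095.
\bibitem{NP} S.~Nagy and J.~Polonyi, \emph{Renormalizing open quantum field theories}, Universe {\bf 8} (2022) 127, arXiv:2012.13811.
\bibitem{BSP} T.~Banks, L.~Susskind and M.~E.~Peskin, \emph{Difficulties for the evolution of pure states into mixed states}, Nucl.\ Phys.\ B {\bf 244} (1984) 125.
\bibitem{Diosi} L.~Di\'osi, \emph{Is there a relativistic Gorini-Kossakowski-Lindblad-Sudarshan master equation?}, Phys.\ Rev.\ D {\bf 106} (2022) L051901.
\bibitem{TWang} T.~Wang, \emph{Lorentz symmetry and non-unitary quantum field theories}, PhD thesis, California Institute of Technology (2023).
\bibitem{GKS} V.~Gorini, A.~Kossakowski and E.~C.~G.~Sudarshan, \emph{Completely positive dynamical semigroups of $N$-level systems}, J.\ Math.\ Phys.\ {\bf 17} (1976) 821.
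\bibitem{Lindblad} G.~Lindblad, \emph{On the generators of quantum dynamical semigroups}, Commun.\ Math.\ Phys.\ {\bf 48} (1976) 119.
\bibitem{EG} H.~Epstein and V.~Glaser, \emph{The role of locality in perturbation theory}, Ann.\ Inst.\ H.\ Poincar\'e A {\bf 19} (1973) 211.
\bibitem{PWang} P.~Wang, \emph{Relativistic quantum field theory of stochastic dynamics in the Hilbert space}, arXiv:2112.13996.
\bibitem{PWang2} P.~Wang, \emph{Schr\"odinger-picture formulation of a scalar quantum field driven by white noise}, arXiv:2603.15704.
\end{thebibliography}

\end{document}
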